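\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\co}{\operatorname{co}}

\begin{document}

\title[A short proof of the $\xi$-AUS renorming theorem]{A short proof of the $\xi$-asymptotically uniformly smooth renorming theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Causey and Dilworth proved that an operator can be renormed to be $\xi$-asymptotically uniformly smooth exactly when its Szlenk index is at most $\omega^{\xi+1}$. We give a short, self-contained proof, in which the new norm is a weighted supremum over the dual ball. The same lemmas give the duality between $\xi$-asymptotic uniform smoothness and $w^*$-$\xi$-asymptotic uniform convexity, including power types. They also give the simultaneous renorming theorem of those authors without its hypothesis of weak compactness.
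\end{abstract}

\maketitle

\section{Introduction}

The Szlenk index determines whether a Banach space has an equivalent asymptotically uniformly smooth norm: such a norm exists precisely when the index is at most $\omega$. This is due to Knaust, Odell, and Schlumprecht \cite{KOS} in the separable case and to Raja \cite{Raja} in general. Sharp power type estimates were found by Godefroy, Kalton, and Lancien \cite{GKL}. Lancien, Proch\'azka, and Raja \cite{LPR} obtained a dual renorming theorem for separable spaces of index at most $\omega^{\xi+1}$, with $\xi$ countable. Causey and Dilworth \cite{CD} then introduced $\xi$-asymptotically uniformly smooth ($\xi$-AUS) and $\xi$-asymptotically uniformly convex ($\xi$-AUC) operators, and settled the question for all operators and all ordinals.

Our aim is to prove their duality and renorming theorems directly from the definitions, which are recalled in Section 2. The duality theorem reads as follows.

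\begin{theorem}\label{duality}
Let $A:X\to Y$ be an operator and $\xi$ an ordinal. Then $A$ is $\xi$-AUS if and only if $A^*$ is $w^*$-$\xi$-AUC. If $1<p\leqslant\infty$ and $1/p+1/q=1$, then $\rho^w_\xi(\cdot\,;A)$ has power type $p$ if and only if $\delta^{w^*}_\xi(\cdot\,;A^*)$ has power type $q$.
\end{theorem}

The main renorming theorem of \cite{CD} is part (i) of the next statement. Part (ii) is proved there for weakly compact $A$.

\begin{theorem}\label{main}
Let $\xi,\zeta$ be ordinals.
\begin{enumerate}[(i)]
\item An operator $A:X\to Y$ is $\xi$-AUS for some equivalent norms on $X$ and $Y$ if and only if $Sz(A)\leqslant\omega^{\xi+1}$. Only $Y$ needs to be renormed.
\item If $A:X\to X$ satisfies $Sz(A)\leqslant\omega^{\xi+1}$ and $Sz(A^*)\leqslant\omega^{\zeta+1}$, then $X$ has an equivalent norm $P$ for which $A:(X,P)\to(X,P)$ is both $\xi$-AUS and $\zeta$-AUC.
\end{enumerate}
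\end{theorem}

The obstacle in (i) is that the Szlenk derivation does not preserve convexity. In \cite{CD} it is overcome by showing that certain transfinite measures of non-compactness are convexifiable, which rests on the tree combinatorics of \cite{C1,C2}. The construction of \cite{LPR} then gives a dual norm, and one returns to $A$ through Theorem \ref{duality}, itself proved by pruning and stabilizing trees. The later papers \cite{C3,C4} concern the finer question of renormings with power type.

We do not convexify the derived sets. Our norm is
\[
\|y\|_\varphi=\sup_{y^*\in B_{Y^*}}e^{\varphi(y^*)}|y^*(y)|,\qquad \varphi=\sum_{k=1}^\infty a_kh_k,
\]
where the $a_k$ are small positive numbers and $h_k(y^*)$ counts the blocks of $\omega^\xi$ derivations at scale $1/k$ which $y^*$ survives. Upper semicontinuity alone shows that the set of functionals nearly attaining this supremum vanishes after one block (Lemma \ref{level}). The same observation, applied to a counting function, produces convex combinations which are uniformly small on such a set (Lemma \ref{average}). Together these facts give smoothness at once. The proof of (i) does not use Theorem \ref{duality}, and no proof below involves measures of non-compactness, prunings, or Ramsey-type results.

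The closest earlier argument is Causey's computation of $Sz(C(K))$ in \cite{C5}. It uses the Grasberg norm, a weighted maximum over finitely many Cantor--Bendixson derivatives, and an induction in which successive convex blocks are made small on a set of lower index. Lemma \ref{level} generalizes the first lemma of \cite[Section 2]{C5}, and Lemma \ref{average} has the same inductive scheme. The radial sets of \cite[Section 5]{LPR} are a related device at a single scale. What we add is that an arbitrary upper semicontinuous perturbation is allowed in Lemma \ref{level}. This is what lets one weight handle all scales, for any operator. Other borrowed ideas are credited where they occur. We do not treat the results of \cite{CD} on property $(\beta)$, or its examples.

\section{Preliminaries}

Banach spaces are non-zero, and may be real or complex. We fix an operator $A:X\to Y$. Topological terms for subsets of $Y^*$, and for functions on them, refer to the $w^*$-topology.

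A \emph{tree} $T$ is a non-empty set of finite sequences which is closed under initial segments. All our trees are well-founded. We write $s\prec t$ if $s$ is a proper initial segment of $t$, and $t^-$ for the immediate predecessor of $t\ne\varnothing$. The \emph{rank} of $t\in T$ is
\[
r(t)=\sup\{r(s)+1:s\in T,\ s^-=t\}.
\]
A \emph{weakly null tree of order} $\alpha$ is a family $(x_t)_{t\in T\setminus\{\varnothing\}}\subset X$, where $r(\varnothing)=\alpha$, with the following property: whenever $t\in T$, $\beta<r(t)$, and $U$ is a weak neighborhood of $0$, there is $s\in T$ with $s^-=t$, $r(s)\geqslant\beta$, and $x_s\in U$. We define $w^*$-\emph{null trees} likewise. The $\beta$th derived tree of $T$ is $\{t:r(t)\geqslant\beta\}$, so these are exactly the null collections of \cite{CD} indexed by $B$-trees of order $\alpha$. For $t\prec u$, put $\co(t,u]=\co\{x_s:t\prec s\preceq u\}$. A \emph{branch average} is a member of some $\co(\varnothing,u]$.

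For $\sigma>0$, let
\[
\rho^w_\xi(\sigma;A)=\sup\,\inf\{\|y+\sigma Ax\|-1:x\text{ is a branch average of }(x_t)\},
\]
the supremum being over $y\in B_Y$ and weakly null trees $(x_t)\subset B_X$ of order $\omega^\xi$. Then $0\leqslant\rho^w_\xi(\sigma;A)\leqslant\sigma\|A\|$, and $A$ is $\xi$-\emph{AUS} if $\rho^w_\xi(\sigma;A)=o(\sigma)$ as $\sigma\to0$. For $\tau>0$, let
\[
\delta^w_\xi(\tau;A)=\inf\,\sup_{t\neq\varnothing}\Bigl\|x+\tau\sum_{\varnothing\prec s\preceq t}x_s\Bigr\|-1,
\]
the infimum being over $\|x\|\geqslant1$ and weakly null trees $(x_t)\subset X$ of order $\omega^\xi$ with all $\|Ax_t\|\geqslant1$. Here $\inf\varnothing=\infty$. The operator $A$ is $\xi$-\emph{AUC} if this modulus is positive for all $\tau>0$. Using $A^*$ and $w^*$-null trees in $Y^*$ gives $\delta^{w^*}_\xi(\tau;A^*)$ and the property $w^*$-$\xi$-\emph{AUC}. Rescaling the trees shows that $\xi$-AUS survives a renorming of the domain, and $\xi$-AUC a renorming of the range.

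A modulus $\rho$ has \emph{power type} $p<\infty$ if $\rho(\sigma)\leqslant C\sigma^p$ for some $C$ and all $\sigma>0$. It has \emph{power type} $\infty$ if it vanishes at some $\sigma>0$; by homogeneity this agrees with the convention of \cite{CD}. A modulus $\delta$ has \emph{power type} $q$ if $\delta(\tau)\geqslant c\tau^q$ for some $c>0$ and all $0<\tau\leqslant1$.

For a $w^*$-compact $M\subset X^*$, the set $s_\ee(M)$ is obtained by removing from $M$ all relatively $w^*$-open subsets of diameter at most $\ee$. The iterates $s^\alpha_\ee(M)$ are defined by taking intersections at limit ordinals. The Szlenk index is determined by the rule that $Sz(M)\leqslant\alpha$ if and only if $s_\ee^\alpha(M)=\varnothing$ for all $\ee>0$. We put $Sz(A)=Sz(A^*B_{Y^*})$. By monotonicity and homogeneity, $Sz(A)$ is unchanged by equivalent renormings of $X$ and $Y$.

\section{Szlenk index and weakly null trees}

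It is convenient to work in $Y^*$, with a derivation modeled on Szlenk's original one \cite{Szlenk}. For compact $K\subset Y^*$ and $\ee>0$, let $d_\ee(K)$ be the set of $y^*\in K$ such that, for every neighborhood $V$ of $y^*$ and every weak neighborhood $U$ of $0$ in $X$,
\[
|z^*(Ax)|>\ee\quad\text{for some }z^*\in K\cap V\text{ and }x\in B_X\cap U.
\]
The iterates $d_\ee^\alpha(K)$ are compact, increase with $K$, decrease with $\ee$, and satisfy $d^\alpha_{c\ee}(cK)=c\,d^\alpha_\ee(K)$ for $c>0$. The derivation is also local: for $K,L$ compact and $V$ open,
\begin{equation}\label{local}
L\cap V\subset K\quad\Longrightarrow\quad d_\ee^\alpha(L)\cap V\subset d^\alpha_\ee(K).
\end{equation}
These facts are immediate for $\alpha=1$ and follow in general by induction. The comparison with $s_\ee$ is routine. The differences used in (ii) below appear also in \cite[Section 3]{CD}.

\begin{lemma}\label{compare}
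Let $K\subset Y^*$ be compact and $0<c<\ee$.
\begin{enumerate}[(i)]
\item If $y^*\in d_\ee(K)$, then $z^*$ and $x$ in the definition can be chosen with $\re z^*(Ax)>\ee$ and $\|A^*(z^*-y^*)\|>c$.
\item If a net $(z_i^*)\subset K$ converges to $y^*$ and $\inf_i\|A^*(z_i^*-y^*)\|>2\ee$, then $y^*\in d_\ee(K)$.
\item For every ordinal $\alpha$, $s^\alpha_{5\ee}(A^*K)\subset A^*d_\ee^\alpha(K)\subset s_{\ee/2}^\alpha(A^*K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Shrink $U$ so that it is balanced and $|y^*(Ax)|<\ee-c$ on $U$. Then multiply $x$ by a suitable unimodular scalar.

(ii) Choose $\eta>0$ and $u_i\in B_X$ with $\re(z^*_i-y^*)(Au_i)>2\ee+2\eta$. Pass to a subnet along which $(u_i)$ is $w^*$-convergent in $X^{**}$. Let $U,V$ be given, where we may assume $|y^*(Ax)|<\eta/2$ on $U$. Fix $j$ such that $x_i=(u_i-u_j)/2\in U$ for all $i\geqslant j$. Since $(z_i^*-y^*)(Au_j)\to0$, for large $i$ we have $z_i^*\in V$ and $\re z_i^*(Ax_i)>\ee$.

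(iii) By compactness, $A^*$ commutes with decreasing intersections of compact sets. Induction therefore reduces the claim to $\alpha=1$. The second inclusion follows from (i). If $x^*\in s_{5\ee}(A^*K)$, there is a net $(z^*_i)\subset K$ with $A^*z_i^*\to x^*$ in the $w^*$-topology and $\|A^*z_i^*-x^*\|>5\ee/2$. A cluster point $y^*$ of this net satisfies $A^*y^*=x^*$, and it lies in $d_\ee(K)$ by (ii).
\end{proof}

Since $\omega^{\xi+1}=\sup_n\omega^\xi n$, part (iii) and compactness give
\begin{equation}\label{index}
Sz(A)\leqslant\omega^{\xi+1}\iff\text{for each }\ee>0\text{ there is }n\in\nn\text{ with }d_\ee^{\omega^\xi n}(B_{Y^*})=\varnothing.
\end{equation}

Suppose that $d_\ee^{\gamma n}(K)=\varnothing$ for some ordinal $\gamma$ and some $n\in\nn$. The $(\ee,\gamma)$-\emph{height} on $K$ is the function
\[
h(y^*)=\max\{j:0\leqslant j<n,\ y^*\in d^{\gamma j}_\ee(K)\}.
\]
It is upper semicontinuous because the derived sets are closed. The next lemma is the basis of the paper.

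\begin{lemma}\label{level}
Let $h$ be the $(\ee,\gamma)$-height on $K$. If $g:K\to[-\infty,\infty)$ is upper semicontinuous and $g+h\leqslant0$, then $L=\{g+h\geqslant-1/2\}$ is compact and $d^\gamma_\ee(L)=\varnothing$.
\end{lemma}

\begin{proof}
The set $L$ is closed since $g+h$ is upper semicontinuous. Let $y^*\in L$ and $j=h(y^*)$. As $g(y^*)\leqslant-j$, there is an open $V\ni y^*$ with $g<-j+1/2$ on $K\cap V$. Hence $h>j-1$ on $L\cap V$, that is, $L\cap V\subset d_\ee^{\gamma j}(K)$. By \eqref{local}, $d_\ee^\gamma(L)\cap V\subset d_\ee^{\gamma(j+1)}(K)$. The last set does not contain $y^*$, so $y^*\notin d_\ee^\gamma(L)$.
\end{proof}

We first use it to find small branch averages when a derived set is empty.

\begin{lemma}\label{average}
Let $K\subset Y^*$ be compact, $d_\ee^{\omega^\xi}(K)=\varnothing$, and $\theta>\ee$. Then every weakly null tree of order $\omega^\xi$ in $B_X$ has a branch average $x$ such that $|y^*(Ax)|<\theta$ for all $y^*\in K$.
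\end{lemma}

\begin{proof}
Fix a weakly null tree in $B_X$, of any order. We prove the following by induction on $\xi$, for all $K$ and $\theta$ as in the statement: if $r(t)\geqslant\alpha+\omega^\xi$, then such an $x$ can be found in $\co(t,u]$ for some $u\succ t$ with $r(u)\geqslant\alpha$. The lemma is the case $t=\varnothing$, $\alpha=0$.

Let $\xi=0$. Since $d_\ee(K)=\varnothing$, compactness gives a single weak neighborhood $U$ of $0$ such that $|y^*(Ax)|\leqslant\ee$ for all $y^*\in K$ and $x\in B_X\cap U$. Take $x=x_u\in U$, where $u^-=t$ and $r(u)\geqslant\alpha$.

Let $\xi>0$. The ordinals $\omega^\zeta n$, with $\zeta<\xi$ and $n\in\nn$, are cofinal in $\omega^\xi$. By compactness, $d_\ee^{\gamma n}(K)=\varnothing$ for some $n$ and some $\gamma=\omega^\zeta$ with $\zeta<\xi$. Let $h$ be the $(\ee,\gamma)$-height on $K$, and fix $\theta'\in(\ee,\theta)$ and $N\in\nn$. We choose $t=t_0\prec\dots\prec t_N$ and $v_i\in\co(t_{i-1},t_i]$ so that, for $0\leqslant m\leqslant N$,
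\[
r(t_m)\geqslant\alpha+\gamma(N-m)\qquad\text{and}\qquad \nu_m+h\leqslant n\ \text{ on }K,
\]
where
\[
\nu_m(y^*)=\#\{1\leqslant i\leqslant m:|y^*(Av_i)|\geqslant\theta'\}.
\]
Both conditions hold for $m=0$. Suppose they hold for some $m<N$. The function $g=\nu_m-n$ is upper semicontinuous and integer-valued. By Lemma \ref{level}, $L=\{\nu_m+h=n\}$ is compact and $d_\ee^\gamma(L)=\varnothing$. The inductive hypothesis for $\zeta$ gives $t_{m+1}\succ t_m$ of rank at least $\alpha+\gamma(N-m-1)$, and $v_{m+1}\in\co(t_m,t_{m+1}]$ with $|y^*(Av_{m+1})|<\theta'$ on $L$. Thus $\nu_{m+1}=\nu_m$ on $L$, while off $L$ we have $\nu_{m+1}+h\leqslant\nu_m+h+1\leqslant n$. This completes the choice.

Put $u=t_N$ and $x=N^{-1}\sum_{i=1}^Nv_i\in\co(t,u]$. Since $\nu_N\leqslant n$, every $y^*\in K$ satisfies
\[
|y^*(Ax)|\leqslant\theta'+\frac nN\sup_{z^*\in K}\|A^*z^*\|.
\]
This is less than $\theta$ if $N$ was chosen large enough.
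\end{proof}

When a derived set is not empty, the usual construction yields trees (compare \cite{AJO,C1}).

\begin{lemma}\label{tree}
Let $K\subset Y^*$ be compact, $V$ open, $y^*\in V\cap d_\ee^\alpha(K)$, and $0<c<\ee$. There are a weakly null tree $(x_t)_{t\in T\setminus\{\varnothing\}}\subset B_X$ of order $\alpha$ and a family $(y^*_t)_{t\in T}\subset K\cap V$ with $y^*_\varnothing=y^*$ such that $(y_t^*-y_{t^-}^*)$ is a $w^*$-null tree and
\[
\re y^*_t(Ax_s)>\ee,\qquad\|A^*(y^*_t-y^*_{t^-})\|>c\qquad(\varnothing\prec s\preceq t).
\]
\end{lemma}

\begin{proof}
Let $T$ consist of $\varnothing$ and all sequences $((\alpha_i,U_i,W_i))_{i=1}^m$ in which $\alpha>\alpha_1>\dots>\alpha_m$, each $U_i$ is a weak neighborhood of $0$ in $X$, and each $W_i$ is a neighborhood of $0$ in $Y^*$. Such a sequence has rank $\alpha_m$, and $r(\varnothing)=\alpha$. We choose the vectors by recursion on length, keeping $y_t^*\in d_\ee^{r(t)}(K)$. If $t$ ends with $(\beta,U,W)$, then $y^*_{t^-}\in d_\ee(d_\ee^\beta(K))$, and
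\[
V\cap(y^*_{t^-}+W)\cap\{z^*:\re z^*(Ax_s)>\ee\text{ for all }\varnothing\prec s\prec t\}
\]
is a neighborhood of $y_{t^-}^*$. Lemma \ref{compare}(i) gives $y_t^*\in d_\ee^\beta(K)$ in this neighborhood and $x_t\in B_X\cap U$ satisfying the required inequalities. Both trees are null because $x_t\in U$ and $y_t^*-y_{t^-}^*\in W$.
\end{proof}

\begin{corollary}\label{shrink}
If $y^*\in d_\ee^{\omega^\xi}(B_{Y^*})$, then $\|y^*\|+\sigma\ee\leqslant1+\rho^w_\xi(\sigma;A)$ for all $\sigma>0$.
\end{corollary}

\begin{proof}
Given $a<\|y^*\|$, choose $y\in B_Y$ with $\re y^*(y)>a$. Apply Lemma \ref{tree} with $V=\{z^*:\re z^*(y)>a\}$. For every $x\in\co(\varnothing,t]$ we get $\|y+\sigma Ax\|\geqslant\re y_t^*(y+\sigma Ax)>a+\sigma\ee$.
\end{proof}

\section{Duality}

This section is not needed for Theorem \ref{main}(i). Write $\rho=\rho_\xi^w(\cdot\,;A)$ and $\delta=\delta_\xi^{w^*}(\cdot\,;A^*)$. As in \cite{CD}, Theorem \ref{duality} is deduced from two inequalities of Young type, which are essentially the ones used there.

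\begin{proposition}\label{young}
Let $\sigma,\tau>0$.
\begin{enumerate}[(i)]
\item $(1+\rho(\sigma))(1+\delta(\tau))\geqslant1+\sigma\tau/2$.
\item If $\delta(\tau)\geqslant\sigma\tau$, then $\rho(\sigma)\leqslant\sigma\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{duality}]
If $A$ is $\xi$-AUS and $\tau>0$, choose $\sigma$ with $\rho(\sigma)<\sigma\tau/2$. Then $\delta(\tau)>0$ by (i). Conversely, (ii) gives $\rho(\sigma)/\sigma\leqslant\tau$ whenever $0<\sigma\leqslant\delta(\tau)/\tau$. So $A$ is $\xi$-AUS if $\delta$ is everywhere positive.

Next, $\rho$ has power type $p$ if and only if, for some $c\in(0,1]$,
\begin{equation}\label{power}
\rho(c\tau^{q-1})\leqslant c\tau^q\qquad(0<\tau\leqslant1).
\end{equation}
Indeed, \eqref{power} says that $\rho(\sigma)\leqslant c^{1-p}\sigma^p$ on $(0,c]$ if $p<\infty$, and that $\rho(c)=0$ if $p=\infty$. If $\delta$ has power type $q$, then \eqref{power} follows from (ii). If \eqref{power} holds, then (i) gives
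\[
1+\delta(6\tau)\geqslant\frac{1+3c\tau^q}{1+c\tau^q}\geqslant1+c\tau^q\qquad(0<\tau\leqslant1),
\]
so $\delta$ has power type $q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{young}]
(i) Let $\|y^*\|\geqslant1$, and let $(z^*_t)$ be a $w^*$-null tree of order $\omega^\xi$ with all $\|A^*z_t^*\|\geqslant1$. Put $y_t^*=y^*+\tau\sum_{\varnothing\prec s\preceq t}z_s^*$, and suppose $\mu=\sup_{t\ne\varnothing}\|y_t^*\|$ is finite. Then $y_\varnothing^*=y^*$ also lies in $\mu B_{Y^*}$, being in the closure of the other $y_t^*$. Fix $0<\ee<\tau/2$. By Lemma \ref{compare}(ii) and induction on $\alpha$, we have $y_t^*\in d_\ee^\alpha(\mu B_{Y^*})$ whenever $r(t)\geqslant\alpha$. Hence $y^*/\mu\in d^{\omega^\xi}_{\ee/\mu}(B_{Y^*})$, and Corollary \ref{shrink} gives $1+\sigma\ee\leqslant\mu(1+\rho(\sigma))$. Let $\ee\uparrow\tau/2$ and take the infimum over $y^*$ and $(z_t^*)$.

(ii) Fix $y\in B_Y$, put $\mu=1+\sigma\tau$, and let
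\[
K=\{z^*\in Y^*:\mu\|z^*\|\leqslant\sigma+\re z^*(y)\}.
\]
This set is closed and contained in $\tau^{-1}B_{Y^*}$, so it is compact. We claim that $d_\ee^{\omega^\xi}(K)=\varnothing$ for every $\ee>1$.

Suppose $y^*$ belongs to this derived set. Apply Lemma \ref{tree} with $c=1$ and $V=\{z^*:\re z^*(y)<\|y^*\|+\eta\}$, where $0<\eta<\sigma^2\tau$. As $y_t^*\in K\cap V$,
\[
\sup_t\|y^*_t\|\leqslant(\sigma+\|y^*\|+\eta)/\mu<\sigma+\|y^*\|.
\]
Write $y^*=\|y^*\|u^*$ with $\|u^*\|=1$, so that $\|u^*-\tau y^*\|=1-\tau\|y^*\|$. Testing $\delta(\tau)$ on $u^*$ and the tree $(y_t^*-y_{t^-}^*)$ gives
\[
1+\delta(\tau)\leqslant\sup_t\|u^*+\tau(y_t^*-y^*)\|\leqslant1-\tau\|y^*\|+\tau\sup_t\|y_t^*\|<1+\sigma\tau.
\]
This contradicts the hypothesis and proves the claim.

Let $\theta>1$. By Lemma \ref{average}, every weakly null tree of order $\omega^\xi$ in $B_X$ has a branch average $x$ with $|z^*(Ax)|<\theta$ on $K$. Given $y^*\in B_{Y^*}$, put $b=\mu-\re y^*(y)\in(0,\mu+1]$. Then $\sigma y^*/b\in K$, so
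\[
\re y^*(y+\sigma Ax)\leqslant\mu-b+\theta b\leqslant\mu+(\theta-1)(\mu+1).
\]
Thus $1+\rho(\sigma)\leqslant\mu+(\theta-1)(\mu+1)$, and we let $\theta\downarrow1$.
\end{proof}

\section{Renorming results}

We prove the sufficiency in Theorem \ref{main}(i) with a norm arbitrarily close to the given one.

\begin{theorem}\label{renorm}
If $Sz(A)\leqslant\omega^{\xi+1}$ and $\eta>0$, there is a norm $\|\cdot\|_\varphi$ on $Y$ such that $\|\cdot\|\leqslant\|\cdot\|_\varphi\leqslant e^\eta\|\cdot\|$ and $A:X\to(Y,\|\cdot\|_\varphi)$ is $\xi$-AUS.
\end{theorem}

\begin{proof}
For each $k\in\nn$, use \eqref{index} to choose $n_k$ with $d_{1/k}^{\omega^\xi n_k}(B_{Y^*})=\varnothing$. Let $h_k$ be the $(1/k,\omega^\xi)$-height on $B_{Y^*}$, and define
\[
a_k=\frac{\eta}{2^kn_k},\qquad\varphi=\sum_{k=1}^\infty a_kh_k,\qquad\|y\|_\varphi=\sup_{y^*\in B_{Y^*}}e^{\varphi(y^*)}|y^*(y)|.
\]
Since $0\leqslant\varphi\leqslant\eta$, this is a norm with the stated bounds.

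Fix $k$, a vector $y$ with $\|y\|_\varphi\leqslant1$, and a weakly null tree of order $\omega^\xi$ in $B_X$. The function
\[
g(y^*)=\frac1{a_k}\Bigl(\log|y^*(y)|+\sum_{i\ne k}a_ih_i(y^*)\Bigr)
\]
is upper semicontinuous on $B_{Y^*}$, because the series converges uniformly. Moreover,
\[
(g+h_k)(y^*)=a_k^{-1}\log\bigl(e^{\varphi(y^*)}|y^*(y)|\bigr)\leqslant0.
\]
By Lemma \ref{level}, the set
\[
L=\{y^*\in B_{Y^*}:e^{\varphi(y^*)}|y^*(y)|\geqslant e^{-a_k/2}\}
\]
is compact and $d_{1/k}^{\omega^\xi}(L)=\varnothing$. By Lemma \ref{average}, the tree has a branch average $x$ with $|y^*(Ax)|<2/k$ on $L$. Therefore
\[
e^{\varphi(y^*)}|y^*(y+\sigma Ax)|\leqslant
\begin{cases}
1+2e^\eta\sigma/k,&y^*\in L,\\
e^{-a_k/2}+e^\eta\sigma\|A\|,&y^*\in B_{Y^*}\setminus L.
\end{cases}
\]
The second bound is at most $1$ when $e^\eta\sigma\|A\|\leqslant1-e^{-a_k/2}$, a condition which involves neither $y$ nor the tree. For all such $\sigma$,
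\[
\rho^w_\xi\bigl(\sigma;A:X\to(Y,\|\cdot\|_\varphi)\bigr)\leqslant2e^\eta\sigma/k.
\]
As $k$ was arbitrary, the renormed operator is $\xi$-AUS.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Only necessity remains, and it follows from the standard homogeneity argument. Since $Sz(A)$ is invariant under renorming, we may assume that $A$ is $\xi$-AUS. Given $\ee>0$, choose $\sigma$ with $\rho^w_\xi(\sigma;A)<\sigma\ee$. By Corollary \ref{shrink}, $d_\ee^{\omega^\xi}(B_{Y^*})\subset\lambda B_{Y^*}$ for some $\lambda\in(0,1)$. For $0<c\leqslant1$ it follows that
\[
d_\ee^{\omega^\xi}(cB_{Y^*})=c\,d_{\ee/c}^{\omega^\xi}(B_{Y^*})\subset c\lambda B_{Y^*}.
\]
Hence $d_\ee^{\omega^\xi n}(B_{Y^*})\subset\lambda^nB_{Y^*}$ for all $n$. Once $\lambda^n\|A\|\leqslant\ee$, one more derivation gives the empty set. Now apply \eqref{index}.
\end{proof}

For part (ii) we use the Baire category form of Asplund averaging, which was applied to reflexive spaces with $\xi=\zeta=0$ in \cite{DKLR}.

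\begin{proof}[Proof of Theorem \ref{main}(ii)]
The equivalent norms on $X$ form a complete metric space under $D(P,Q)=\sup_{x\ne0}|\log(P(x)/Q(x))|$. Let $\rho_P$ be the modulus $\rho_\xi^w$ of $A:X\to(X,P)$, and let $\delta_P$ be the modulus $\delta_\zeta^w$ of $A:(X,P)\to X$. If $\lambda=e^{D(P,Q)}$, then scaling the test vectors and trees by $\lambda^{-1}$ and by $\lambda$, respectively, gives
\[
1+\rho_Q\leqslant\lambda^2(1+\rho_P),\qquad1+\delta_Q\geqslant\lambda^{-2}(1+\delta_P).
\]
So for each $k\in\nn$ the sets
\[
G_k=\{P:\rho_P(\sigma)<\sigma/k\text{ for some }\sigma>0\},\qquad H_k=\{P:\delta_P(1/k)>0\}
\]
are open. Each $G_k$ is dense by Theorem \ref{renorm}.

To see that $H_k$ is dense, fix $P$ and $\eta>0$. Apply Theorem \ref{renorm} to $A^*:X^*\to(X,P)^*$ and the ordinal $\zeta$. By Theorem \ref{duality}, the dual of the resulting norm, placed on the domain of $A^{**}$, makes $A^{**}$ $w^*$-$\zeta$-AUC. Let $Q$ be the restriction of this dual norm to $X$. Then $D(P,Q)\leqslant\eta$. Also $Q\in H_k$, since weakly null trees in $X$ are $w^*$-null in $X^{**}$.

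By Baire's theorem, some $P$ lies in every $G_k\cap H_k$. Convexity of $P$ shows that $\rho_P(\sigma)/\sigma$ is non-decreasing, and scaling the trees shows that $\delta_P$ is non-decreasing. Thus $A:X\to(X,P)$ is $\xi$-AUS and $A:(X,P)\to X$ is $\zeta$-AUC. The first property survives renorming the domain and the second survives renorming the range, so $A:(X,P)\to(X,P)$ has both.
\end{proof}

\section{Remarks}

The proof in \cite{CD} draws on Causey's work \cite{C2} on convex hulls, whose central estimate is that $Sz(K)\leqslant\omega^\xi$ implies $Sz(\overline{\co}^{w^*}K)\leqslant\omega^\xi$. We have not used this estimate, and it follows from Section 3. Suppose $d_\ee^{\omega^\xi}(K)=\varnothing$ and $\theta>\ee$. By Lemma \ref{average}, every weakly null tree of order $\omega^\xi$ in $B_X$ has a branch average $x$ with $|y^*(Ax)|\leqslant\theta$ on $K$, and hence on $\overline{\co}^{w^*}K$. Lemma \ref{tree} then forces $d_\theta^{\omega^\xi}(\overline{\co}^{w^*}K)=\varnothing$. Taking $A$ to be the identity and applying Lemma \ref{compare}(iii) gives the estimate.

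\end{document}
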